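\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Intersections of Parabolic Subgroups in Garside Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the groups that occur as intersections of finitely many parabolic subgroups of a Garside group: they are exactly the weak Garside groups. Every nontrivial weak Garside group is the intersection of two parabolic subgroups of a square-free LCM-Garside structure, in such a way that none of its nontrivial elements has a parabolic closure. Hence the parabolic intersection property does not extend from Artin-Tits groups and complex braid groups to LCM-Garside groups, and the support-preserving hypothesis of Gonz\'alez-Meneses and Marin cannot be removed. We also give explicit homogeneous counterexamples. They are interval Garside groups of the orthogonal groups of dimension three over finite fields.
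\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

A parabolic subgroup of an Artin-Tits group is a conjugate of a subgroup generated by some of the standard generators. Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest \cite{CGGW} proved in 2019 that, in spherical type, an intersection of parabolic subgroups is parabolic. In particular, every element lies in a smallest parabolic subgroup, called its parabolic closure. The same was proved for large type by Cumplido, Martin and Vaskou \cite{CMV}, and a proof for all Artin-Tits groups is given in the recent preprint \cite{OpenAI}.\\

The proof in spherical type relies on Garside theory, and Godelle \cite{Godelle} had defined parabolic subgroups for an arbitrary Garside group in 2007. It is thus natural to ask how much of this result is a theorem about Garside groups. The most general answer so far is due to Gonz\'alez-Meneses and Marin \cite{GMM}. They introduced LCM-Garside structures, in which every set of atoms determines a parabolic subgroup, as it does in an Artin-Tits group. They proved that parabolic closures exist if the structure is moreover support-preserving. By checking this hypothesis on the relevant monoids, they obtained the intersection property for the irreducible complex braid groups, except for the one of type $G_{31}$, which was settled by Garnier \cite{Garnier}.\\

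This leaves two questions. Does the intersection property hold for every LCM-Garside structure? When it fails in a Garside group, what can the intersections be? Outside the LCM class it may fail for an elementary reason, see Example \ref{ExampleElementary}. We are not aware of an earlier counterexample inside this class, nor of a description of the intersections. We answer both questions.\\

In Section \ref{SectionIntersections}, we prove that a finite intersection of parabolic subgroups is always a weak Garside group, that is, a vertex group of a Garside groupoid. Sections \ref{SectionOrthogonal} to \ref{SectionIdentify} prove the converse. Starting from any weak Garside group, we construct a square-free LCM-Garside structure in which this group is the intersection of two parabolic subgroups and contains no nontrivial parabolic subgroup, see Theorem \ref{TheoremRealization}. The outcome is the following classification (Theorem \ref{TheoremClassification}):
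\begin{center}
A group is an intersection of finitely many parabolic subgroups of a Garside group\\ if and only if it is a weak Garside group.
\end{center}
In Section \ref{SectionO3}, we show that the intersection property also fails for the interval Garside structures of some reflection groups over finite fields, see Theorem \ref{TheoremO3}. The rest of the introduction collects the definitions and the known results that we use.

\subsection{Garside monoids and germs}

Our reference for Garside theory is \cite{DDGKM}. In a monoid, we write $f \preceq g$ if $g=fg'$ for some $g'$.

\begin{definition}
A Garside monoid is a cancellative monoid $M$ with an element $\Delta$ such that
\begin{enumerate}
\item for each $g \in M$, the decompositions of $g$ into nontrivial factors have bounded length,
\item $M$ is a lattice for left divisibility and for right divisibility,
\item $\Delta$ is balanced, meaning that it has the same left and right divisors, and these divisors form a finite generating set of $M$.
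\end{enumerate}
The divisors of $\Delta$ are the simples. The group of fractions $G$ of $M$ is a Garside group, and $(G,M,\Delta)$ is a Garside structure.
\end{definition}

For $g,h \in G$, write $g \preceq h$ if $g^{-1}h \in M$. Then $(G,\preceq)$ is a lattice whose intervals are finite. Left multiplications and right multiplication by $\Delta$ are automorphisms of this lattice, and every element lies below a power of $\Delta$.

A sequence $(s_1,\dots,s_k)$ of nontrivial simples is \emph{normal} if, for all $i<k$, no nontrivial $t \preceq s_{i+1}$ makes $s_it$ simple. In this case, the product $g=s_1\cdots s_k$ satisfies $g\wedge\Delta=s_1$, and $k$ is the least integer such that $g\preceq\Delta^k$.

\begin{definition}
A germ is a finite set $S$ with a partial product and a unit $1$ such that
\begin{enumerate}
\item $(uv)w$ is defined if and only if $u(vw)$ is defined, and then they are equal,
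\item $uv=uw$ implies $v=w$, and so does $vu=wu$,
\item $uv=1$ implies $u=v=1$.
\end{enumerate}
Divisibility is defined as in a monoid. We say that $S$ is a Garside germ if $(S,\preceq)$ is a lattice and some $\Delta \in S$ is both a left and a right multiple of every element of $S$.
\end{definition}

Denote by $M(S)$ and $G(S)$ the monoid and the group generated by $S$, with a relation $u\cdot v=w$ whenever $uv=w$ in $S$. For the following theorem, see Section 2 of \cite{BDM} and Chapter VI of \cite{DDGKM}.

\begin{theorem}\label{TheoremGerm}
If $S$ is a Garside germ, then $(G(S),M(S),\Delta)$ is a Garside structure whose set of simples is $S$. The product of two simples is simple if and only if it is defined in $S$.
\end{theorem}

\subsection{Parabolic subgroups}

Let $(G,M,\Delta)$ be a Garside structure. For a balanced simple $\delta$, denote by $M_\delta$ and $G_\delta$ the submonoid and the subgroup generated by the divisors of $\delta$.

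\begin{definition}[\cite{Godelle}]
The subgroup $G_\delta$ is a standard parabolic subgroup if every simple that lies in $M_\delta$ divides $\delta$. A parabolic subgroup is a conjugate of a standard parabolic subgroup. A parabolic closure of $g \in G$ is a parabolic subgroup that contains $g$ and is contained in every parabolic subgroup containing $g$.
\end{definition}

We need the following result of Godelle \cite{Godelle}, which is also recalled in \cite{AntolinParis}.

\begin{proposition}\label{PropGodelle}
A standard parabolic subgroup $G_\delta$ is a sublattice of $G$, and $G_\delta\cap M=M_\delta$. If $g\preceq k\preceq h$ with $g,h\in G_\delta$, then $k\in G_\delta$. In particular, $M_\delta$ contains all the left and right divisors of its elements.
\end{proposition}

\begin{definition}[\cite{GMM}]
For a set $X$ of atoms of $M$, let $\Delta_X$ be their lcm for $\preceq$. The Garside structure is
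\begin{itemize}
\item an LCM-Garside structure if $\Delta$ is the lcm of all the atoms and, for every $X$, the element $\Delta_X$ is balanced and $G_{\Delta_X}$ is a standard parabolic subgroup,
\item square-free if the square of an atom is never simple,
\item homogeneous if some homomorphism $G\longrightarrow\mathbb{Z}$ sends every atom to $1$.
\end{itemize}
An LCM-Garside structure is support-preserving if every element that conjugates some $x\in M$ to some $y\in M$ also conjugates the smallest standard parabolic subgroup containing $x$ to the smallest one containing $y$.
\end{definition}

\begin{theorem}[\cite{GMM}]\label{TheoremGMM}
In a support-preserving LCM-Garside structure, every element has a parabolic closure.
\end{theorem}

\begin{example}\label{ExampleElementary}
The monoid $\langle a,e,f \mid ef=fe,\ ae=fa,\ af=ea\rangle$ is a Garside monoid with $\Delta=aef$. The subgroup $\langle a\rangle$ is parabolic, and $\langle a\rangle\cap e\langle a\rangle e^{-1}=\langle a^2\rangle$ is not, since it contains no conjugate of an atom. This is not an LCM-Garside structure, because $a\vee e=af=ea$ is not balanced.
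\end{example}

\subsection{Weak Garside groups}

Weak Garside groups were introduced by Bessis \cite{Bessis} as the vertex groups of Garside groupoids with finitely many simples. We use their description by lattices, see \cite{HHLattices}.

\begin{definition}\label{DefWeak}
A Garside lattice is a lattice $(L,\leq)$ with finite intervals, together with an automorphism $\Phi$ such that, for all $x,y\in L$, we have $x\leq\Phi(x)$ and $y\leq\Phi^k(x)$ for some $k \geq 0$. A group is a weak Garside group if it acts freely and with finitely many orbits on a Garside lattice, by automorphisms that commute with $\Phi$.
\end{definition}

The objects of the corresponding groupoid are the orbits of points of $L$, and its morphisms are the orbits of pairs of points. We allow $L$ to be a single point, so the trivial group is included. Finite index subgroups of Garside groups, such as the pure braid groups, are weak Garside groups. So are the fundamental groups of complements of complexified simplicial arrangements, by the work of Deligne \cite{Deligne}.

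\section{Finite intersections of parabolic subgroups}\label{SectionIntersections}

In this section, we attach a Garside lattice to a finite family of parabolic subgroups. Its points are tuples of nearby elements, one in each of the corresponding cosets.\\

Let $P_i=g_iG_{\delta_i}g_i^{-1}$, for $1\leq i\leq r$, be parabolic subgroups of a Garside group $G$, and let $H$ be their intersection. The stabilizer of $Y_i:=g_iG_{\delta_i}$ under left multiplication is $P_i$. Choose $N$ such that $g_i\preceq g_j\Delta^N$ for all $i,j$, and set
$$\Sigma:=\{(y_1,\dots,y_r)\in Y_1\times\cdots\times Y_r \mid y_i\preceq y_j\Delta^N \text{ for all } i,j\}.$$
We order $G^r$ componentwise and write $y\Delta$ for $(y_1\Delta,\dots,y_r\Delta)$. By Proposition \ref{PropGodelle}, $\Sigma$ is a nonempty sublattice of $G^r$.

\begin{lemma}\label{LemmaCofinite}
The diagonal action of $H$ on $\Sigma$ is free and has finitely many orbits.
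\end{lemma}

\begin{proof}
It is clearly free. For $y\in\Sigma$, the elements $y_1^{-1}y_i$ lie in the finite interval $[\Delta^{-N},\Delta^N]$. If they take the same values for $y$ and $y'$, then $y'=gy$ for some $g\in G$. This element stabilizes every $Y_i$, so it lies in $H$.
\end{proof}

For $y\in\Sigma$, let $\Phi(y)$ be the join of the finite set $\Sigma\cap[y,y\Delta]$. Since $\Sigma$ is closed under joins, every $y'\in\Sigma$ satisfies
\begin{equation}\label{EqPhi}
y'\leq\Phi(y)\iff y'\leq y\Delta.
\end{equation}
It follows that $\Phi:\Sigma\longrightarrow\Sigma$ preserves meets, commutes with $H$, and satisfies $y\leq\Phi(y)$.

\begin{lemma}\label{LemmaCofinal}
For all $y,y'\in\Sigma$, there exists $k \geq 0$ such that $y'\leq\Phi^k(y)$.
\end{lemma}

\begin{proof}
Replacing $y'$ by $y\vee y'$, we may assume that $y\leq y'$. Set $y^{(k)}:=y'\wedge y\Delta^k$. Its $i$-th component lies between $y_i$ and $y_i'$, hence in $Y_i$ by Proposition \ref{PropGodelle}. Moreover,
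$$y_i'\wedge y_i\Delta^k\preceq y_j'\Delta^N\wedge y_j\Delta^{N+k}=(y_j'\wedge y_j\Delta^k)\Delta^N.$$
Thus $y^{(k)}\in\Sigma$. Since $y^{(k+1)}\leq y^{(k)}\Delta$, we get $y^{(k+1)}\leq\Phi(y^{(k)})$ from (\ref{EqPhi}). By induction, $y^{(k)}\leq\Phi^k(y)$. Finally, $y^{(k)}=y'$ for large $k$.
\end{proof}

The map $\Phi$ need not be bijective, so we pass to its eventual image.

\begin{theorem}\label{TheoremWeak}
The intersection of finitely many parabolic subgroups of a Garside group is a weak Garside group.
\end{theorem}

\begin{proof}
By Lemma \ref{LemmaCofinite}, $\Phi$ induces a map from the finite set $H\backslash\Sigma$ to itself. Hence, for $m$ large, $\Phi$ permutes the $H$-orbits contained in $L:=\Phi^m(\Sigma)$. An equivariant map between free orbits is a bijection, so $\Phi$ restricts to a bijection of $L$. The set $L$ is closed under meets, and a bijection that preserves meets is an order automorphism.

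By Lemma \ref{LemmaCofinal}, any two elements of $L$ have an upper bound in $L$. As intervals are finite and $L$ is closed under meets, they have a least upper bound in $L$. Therefore $(L,\Phi)$ is a Garside lattice, and $H$ acts on it as required in Definition \ref{DefWeak}.
\end{proof}

\section{Orthogonal germs}\label{SectionOrthogonal}

All our LCM-Garside structures come from commutative germs. We first check that such germs have the LCM property, and then give a way to produce them.

\subsection{The LCM property}

\begin{definition}
In a germ, write $u\perp v$ if $uv$ is defined. The germ is orthogonal if $u\perp v$ implies $v\perp u$ and $uv=vu$, and if $u\perp u$ holds only for $u=1$.
\end{definition}

In an orthogonal germ, left and right divisibility coincide. If $u\perp v$, then every divisor of $u$ is orthogonal to every divisor of $v$. In particular, $u$ and $v$ have no nontrivial common divisor. Orthogonal Garside germs are the finite orthomodular lattices, and their groups are the structure groups studied by Rump \cite{Rump}. We only need the following property.

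\begin{proposition}\label{PropLCM}
Let $S$ be an orthogonal Garside germ. Then $\Delta$ is central in $G=G(S)$, and $G_\delta$ is a standard parabolic subgroup for every $\delta\in S$. The structure is a square-free LCM-Garside structure.
\end{proposition}

\begin{proof}
If $\Delta=uu'$, then $u\Delta=uu'u=\Delta u$, so $\Delta$ is central. By Theorem \ref{TheoremGerm}, the structure is square-free and every simple is balanced.

We claim that $u\perp v$ implies $uv=u\vee v$. Write $u\vee v=uv'=vu'$. This element divides $uv$, say $uv=(u\vee v)d$. By cancellation, $v=v'd$ and $u=u'd$, so $d=1$.

Now suppose that a product $s_1\cdots s_k$ of simples is simple. Its partial products are simple, so the claim gives $s_1\cdots s_k=s_1\vee\cdots\vee s_k$. If all the $s_i$ divide $\delta$, so does their product. Hence $G_\delta$ is a standard parabolic subgroup. Writing $\Delta$ as a product of atoms, we also see that it is the lcm of the atoms.
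\end{proof}

\subsection{Doubling}

The next construction is the commutative case of the one that Haettel and Huang \cite{HHNew} use to put Garside structures on direct products with $\mathbb{Z}$. We include the proof, which is short in this case.

\begin{definition}
An orthogonal germ $U$ is admissible if the following hold.
\begin{itemize}
\item[$(A1)$] Any two elements have a gcd.
\item[$(A2)$] If $u,v$ are orthogonal to $a$ and have a common multiple, then they have a common multiple that is orthogonal to $a$.
\item[$(A3)$] If $a,b$ are both orthogonal to $u$ and to $v$, then $a,b$ have a common multiple or $u,v$ have a common multiple.
\end{itemize}
\end{definition}

Conditions $(A2)$ and $(A3)$ are automatic when one of the elements is $1$. By $(A1)$ and finiteness, two elements with a common multiple have an lcm. By $(A2)$, this lcm is orthogonal to every element that is orthogonal to both.

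\begin{definition}
The double of an orthogonal germ $U$ is the set $\widehat U:=U\sqcup\{\overline u\mid u\in U\}$. Its products are those of $U$, together with
$$u\,\overline w=\overline w\,u=\overline v\quad\text{whenever } w=uv \text{ in } U.$$
\end{definition}

One should think of $\overline u$ as $\Delta u^{-1}$.

\begin{proposition}\label{PropDouble}
If $U$ is admissible, then $\widehat U$ is an orthogonal Garside germ with $\Delta=\overline 1$.
\end{proposition}

\begin{proof}
A triple product with two barred factors is never defined. A product of $u$, $v$ and $\overline w$, in any order and with any bracketing, is defined exactly when $w=uvx$ for some $x\in U$, and it is then $\overline x$. This gives associativity. The other axioms of an orthogonal germ follow at once from those of $U$, and $u\overline u=\overline uu=\overline1$ for all $u \in U$.

The divisors in $\widehat U$ of an element of $U$ are its divisors in $U$. Moreover,
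$$u\preceq\overline a\iff u\perp a,\qquad \overline w\preceq\overline a\iff a\preceq w.$$
As $\widehat U$ is finite and has a least element, it is enough to show that joins exist.
\begin{itemize}
\item The join of $\overline v$ and $\overline w$ is $\overline{v\wedge w}$.
\item The upper bounds of $u$ and $\overline w$ are the $\overline a$ with $a\preceq w$ and $a\perp u$. By $(A2)$, the set of these $a$ is closed under lcm. Its greatest element gives the join.
\item If $u$ and $v$ have a common multiple in $U$, then their lcm in $U$ is their join in $\widehat U$, by $(A2)$.
\item Otherwise, the upper bounds of $u$ and $v$ are the $\overline a$ with $a\perp u$ and $a\perp v$. By $(A3)$ and $(A2)$, the set of these $a$ is closed under lcm, and its greatest element gives the join.\qedhere
\end{itemize}
\end{proof}

\section{An LCM-Garside structure for a weak Garside group}\label{SectionConstruction}

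In this section and the next, $H$ is a weak Garside group. We construct an orthogonal Garside germ out of chains in two parallel copies of a Garside lattice for $H$. Each copy will generate part of a standard parabolic subgroup, and the edges that join the copies will conjugate one copy to the other.

\subsection{Subdivision}

We first arrange that the nontrivial elements of $H$ move every point far away. For this we use the divided structures of Bessis \cite{Bessis}.

\begin{lemma}\label{LemmaSubdivision}
The Garside lattice $(L,\Phi)$ of Definition \ref{DefWeak} can be chosen so that, for all $x\in L$ and $h\in H$,
\begin{equation}\label{EqFar}
\Phi^{-4}(x)\leq hx\leq\Phi^4(x)\ \Longrightarrow\ h=1.
\end{equation}
\end{lemma}

\begin{proof}
Start from any Garside lattice $(L',\Psi)$ for $H$. A finite subgroup of $H$ fixes the join of each of its orbits, so $H$ is torsion-free. Since there are finitely many orbits, the cardinalities of the intervals $[\Psi^{-1}(x),\Psi(x)]$ are bounded by some $N$. Set $m:=4N$.

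Let $L$ be the set of nondecreasing sequences $(x_n)_{n\in\mathbb{Z}}$ in $L'$ such that $x_{n+m}=\Psi(x_n)$. Order it componentwise and let $\Phi$ be the shift $(x_n)\longmapsto(x_{n+1})$. Since $\Phi^m$ acts as $\Psi$ on each component, $(L,\Phi)$ is a Garside lattice. The group $H$ acts freely on it. There are finitely many orbits because $x_1,\dots,x_{m-1}$ lie in $[x_0,\Psi(x_0)]$.

Suppose that $\Phi^{-4}(x)\leq hx\leq\Phi^4(x)$. Then $\Phi^{-4k}(x)\leq h^kx\leq\Phi^{4k}(x)$ for all $k\geq0$. Hence the $N+1$ points $h^kx_0$, for $0\leq k\leq N$, lie in $[\Psi^{-1}(x_0),\Psi(x_0)]$. Two of them coincide, so $h$ has finite order and $h=1$.
\end{proof}

From now on, we fix such a lattice $L$.

\subsection{Germs of chains}

We adapt the construction by which Kalmbach \cite{Kalmbach} embeds a bounded lattice into an orthomodular lattice. Let $I$ be a nonempty subset of $\{0,1\}$ and give $L\times I$ the product order. The \emph{level} of $(x,i)$ is $i$. The group $H$ acts on the first coordinate.

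\begin{definition}
A finite subset of $L\times I$ is small if $y\leq\Phi(x)$ for all its elements $(x,i)$ and $(y,j)$. Let $K_I$ be the set of small chains of even cardinality. For
$$u=\{p_1<q_1<p_2<q_2<\cdots<p_k<q_k\}\in K_I,$$
the intervals $[p_n,q_n]$ are the segments of $u$. We say that $u$ and $v$ are close if $u\cup v$ is small. We write $u\perp v$ if they are close and if $q\leq p'$ or $q'\leq p$ holds for all segments $[p,q]$ of $u$ and $[p',q']$ of $v$. In this case, $uv$ is the symmetric difference of $u$ and $v$.
\end{definition}

Thus $uv$ is obtained by listing the segments of $u$ and $v$ in increasing order and merging those that share an endpoint. The unit is the empty chain. A nonempty small set remains small if we add points of the interval between its meet and its join.

\begin{lemma}\label{LemmaChains}
The set $K_I$ satisfies all the axioms of an admissible orthogonal germ, except finiteness. Moreover,
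\begin{enumerate}
\item $u\preceq v$ if and only if each segment of $u$ is contained in a segment of $v$,
\item $u$ and $v$ have a common multiple if and only if they are close.
\end{enumerate}
\end{lemma}

\begin{proof}
No segment can lie after $[p,q]$ and before $[q,r]$. It follows that, if $u\perp v$, then $uv\perp w$ holds if and only if $u\perp w$ and $v\perp w$. Hence a triple product is defined exactly when its factors are pairwise orthogonal, and associativity follows. The other axioms of an orthogonal germ are clear.

If each segment of $u$ is contained in a segment of $v$, then $u\cup v$ is a small chain, and the symmetric difference $w$ of $u$ and $v$ satisfies $uw=v$. This gives 1, the converse being clear. If $u$ and $v$ are close and nontrivial, the chain formed by the meet and the join of $u\cup v$ is a common multiple. Conversely, two divisors of one element are close. This gives 2.

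$(A1)$. Take the intersections of a segment of $u$ with a segment of $v$, and keep those that have more than one point. They are intervals, and of any two of them one lies strictly below the other. So they are the segments of an element of $K_I$, which is the gcd of $u$ and $v$ by 1.

$(A2)$. Assume $a \neq 1$. The elements $a,u,v$ are pairwise close, so $a\cup u\cup v$ is small. Let $p$ and $q$ be its meet and its join, and let $a'$ be the symmetric difference of $a$ and $\{p,q\}$. The segments of $a'$ are the gaps that $a$ leaves between $p$ and $q$. Hence $a'\perp a$, and $a'$ is a multiple of $u$ and of $v$ by 1.

$(A3)$. Suppose that $a,b$ are not close and that $u,v$ are not close. After exchanging names if necessary, there are points of $a,b,u,v$ whose first coordinates $x,x',y,y'$ satisfy $x'\not\leq\Phi(x)$ and $y'\not\leq\Phi(y)$. Since $a\perp u$, the elements $x$ and $y$ are comparable. If $y\leq x$, then $x'\leq\Phi(y)\leq\Phi(x)$ because $b\perp u$. If $x\leq y$, then $y'\leq\Phi(x)\leq\Phi(y)$ because $v\perp a$. Both cases are contradictory.
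\end{proof}

\begin{lemma}\label{LemmaLift}
Let $u_0,\dots,u_k$ be nontrivial elements of $K_I$ with $k\leq4$, each one close to the next. If $u_k=hu_0$ with $h\in H$, then $h=1$.
\end{lemma}

\begin{proof}
Choose a point in each $u_n$, the last one being the image of the first one under $h$. Their first coordinates satisfy $\Phi^{-1}(x_n)\leq x_{n+1}\leq\Phi(x_n)$, so (\ref{EqFar}) applies.
\end{proof}

Let $E_I:=H\backslash K_I$, and denote by $[u]$ the orbit of $u$. This set is finite. We declare that $[u][v]=[uv]$ whenever $u\perp v$. This is well defined, since by Lemma \ref{LemmaLift} a nontrivial element is close to at most one element of each nontrivial orbit.

\begin{proposition}\label{PropQuotient}
The set $E_I$ is an admissible orthogonal germ.
\end{proposition}

\begin{proof}
In each verification we may assume that the elements involved are nontrivial. A product of three orbits is defined exactly when they have pairwise orthogonal representatives, which gives associativity. If $uv=h(uv')$, then $u$ and $hu$ have a common multiple, so $h=1$ by Lemma \ref{LemmaLift} and $v=v'$. This gives cancellativity. Likewise, $u\perp hu$ forces $h=1$, which is impossible. So $E_I$ is an orthogonal germ. The divisors of $[u]$ are the orbits of the divisors of $u$.

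$(A1)$. Suppose that $[u]$ and $[v]$ have a nontrivial common divisor, and choose representatives with $d\preceq u$ and $d\preceq v$. Any other nontrivial common divisor has a representative $d'$ with $d'\preceq u$ and $d'\preceq hv$. Lemma \ref{LemmaLift}, applied to $v,d,d',hv$, gives $h=1$. Hence the gcd is $[u\wedge v]$.

$(A2)$. Choose representatives with $u\perp a$ and $v\perp a$. By assumption, $u$ is close to some $hv$. The sequence $v,a,u,hv$ shows that $h=1$, and Lemma \ref{LemmaChains} applies.

$(A3)$. Choose representatives with $a\perp u$, $u\perp b$, $b\perp v$ and $v\perp ha$. Again $h=1$, and Lemma \ref{LemmaChains} applies.
\end{proof}

\subsection{Gluing}

Write $E:=E_{\{0,1\}}$ and $E_i:=E_{\{i\}}$ for $i=0,1$. Then $E_i$ is a subset of $E$ that is closed under divisors and products, and $E_0\cap E_1=\{1\}$. By Propositions \ref{PropDouble} and \ref{PropQuotient}, the double $B_i:=\widehat{E_i}$ is an orthogonal Garside germ. Denote its greatest element by $\delta_i$.

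\begin{definition}
Let $U$ be the union of $B_0$, $E$ and $B_1$, where $B_i$ is glued to $E$ along $E_i$. The products of $U$ are those of these three germs. The elements of $U\setminus E$ are called new.
\end{definition}

The divisors of a new element of $B_i$ lie in $B_i$, and its multiples are new elements of $B_i$. The elements orthogonal to it lie in $E_i$. The divisors of an element of $E$ lie in $E$. Consequently, two elements have a common multiple in $U$ if and only if they have one in $E$ or they lie in the same $B_i$.

\begin{proposition}\label{PropGluing}
The set $U$ is an admissible orthogonal germ.
\end{proposition}

\begin{proof}
If a product of two or three elements is defined, then its factors all lie in $E$ or all lie in one $B_i$, according to whether the result is in $E$ or is new. So the axioms of an orthogonal germ are inherited from $E$, $B_0$ and $B_1$.

$(A1)$. This is known for two elements of $E$ or of the same $B_i$. A new element of $B_0$ and a new element of $B_1$ have gcd $1$. It remains to consider $u\in E$ and a new element $w\in B_i$. Intersect the segments of $u$ with $L\times\{i\}$ and discard the intersections that have at most one point. This gives the greatest divisor $u_i$ of $u$ in $E_i$. The gcd of $u_i$ and $w$ in $B_i$ is then the gcd of $u$ and $w$.

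$(A2)$. Suppose that one of $a,u,v$ is a new element of $B_i$. Then all three lie in $B_i$. The element $a'$ such that $aa'=\delta_i$ is orthogonal to $a$ and is a multiple of $u$ and $v$. The same argument applies if $a,u,v\in E_i$. If $a,u,v\in E$ and $u,v$ have a common multiple in $E$, we use Proposition \ref{PropQuotient}.

The only case left is $u,v\in E_i$ and $a\in E\setminus E_i$. We show that $u$ and $v$ then have a common multiple in $E$. Choose representatives with $u\perp a$ and $v\perp a$, and a point $(y,1-i)$ of $a$. It is comparable with every point of $u\cup v$. Let $(x,i)$ and $(x',i)$ be two points of $u\cup v$. If $i=0$, we have $x'\leq y\leq\Phi(x)$. If $i=1$, we have $y\leq x$, so $x'\leq\Phi(y)\leq\Phi(x)$. Hence $u$ and $v$ are close.

$(A3)$. If $a,b,u,v\in E$, we use Proposition \ref{PropQuotient}. Otherwise we may assume, by symmetry, that $a$ is a new element of $B_i$. Then $u,v\in E_i$, and $\delta_i$ is a common multiple.
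\end{proof}

Doubling a second time and applying Propositions \ref{PropDouble} and \ref{PropLCM}, we get the following.

\begin{cor}\label{CorStructure}
The monoid $M:=M(\widehat U)$ and the group $G:=G(\widehat U)$ form a square-free LCM-Garside structure, whose Garside element $\Delta$ is central. For $i=0,1$, the divisors of $\delta_i$ are the elements of $B_i$, and $P_i:=G_{\delta_i}$ is a standard parabolic subgroup.
\end{cor}

\section{Identifying the intersection}\label{SectionIdentify}

We keep the notation of Corollary \ref{CorStructure} and write $M_i:=M_{\delta_i}$. We embed $H$ into $P_0$ and into $P_1$, observe that an atom conjugates the two images, and prove that no other element of $P_0$ is conjugated into $P_1$ by this atom.

\subsection{Two embeddings}

For $x\in L$ and $x<y\leq\Phi(x)$, set
$$c_x:=[\{(x,0),(x,1)\}],\qquad j_i(x,y):=[\{(x,i),(y,i)\}],\qquad j_i(x,x):=1.$$
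Note that $c_x=c_y$ if and only if $x$ and $y$ are in the same $H$-orbit.

\begin{lemma}\label{LemmaCocycle}
The map $j_i$ extends to a map $j_i:L\times L\longrightarrow P_i$ such that $j_i(x,y)\in M_i$ when $x\leq y$ and, for all $x,y,z\in L$ and $h\in H$,
$$j_i(x,y)j_i(y,z)=j_i(x,z),\qquad j_i(hx,hy)=j_i(x,y),\qquad j_0(x,y)\,c_y=c_x\,j_1(x,y).$$
\end{lemma}

\begin{proof}
The three identities hold in $E$ when $x\leq y\leq z\leq\Phi(x)$. For $x\leq y$, consider chains $x=x_0<\cdots<x_k=y$ with $x_{n+1}\leq\Phi(x_n)$. One such chain is given by $x_n=y\wedge\Phi^n(x)$. We show, by induction on the cardinality of $[x,y]$, that the product of the $j_i(x_n,x_{n+1})$ does not depend on the chain. Let $x_1$ and $x_1'$ be the second terms of two chains, and let $z:=x_1\vee x_1'$. Then $z\leq\Phi(x)$, and the induction hypothesis shows that both products are equal to $j_i(x,z)j_i(z,y)$. This defines $j_i(x,y)$ for $x\leq y$.

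In general, set $j_i(x,y):=j_i(z,x)^{-1}j_i(z,y)$, where $z$ is any lower bound of $x$ and $y$. This does not depend on $z$, and the identities follow.
\end{proof}

\begin{proposition}\label{PropOrder}
For $x,y\in L$ and $k\geq0$, we have $j_i(x,y)\preceq\Delta^k$ if and only if $y\leq\Phi^k(x)$.
\end{proposition}

\begin{proof}
We omit the level $i$ from the notation. Set $z:=x\wedge y$ and $y_n:=y\wedge\Phi^n(z)$, so that $y_{n+1}=y\wedge\Phi(y_n)$. Let $l \geq 0$ be the least integer such that $y_l=y$.

We claim that the sequence $(j(y_0,y_1),\dots,j(y_{l-1},y_l))$ is normal. Otherwise, some nontrivial divisor of $j(y_n,y_{n+1})$ is orthogonal to $j(y_{n-1},y_n)$. Keeping one of its segments, we get $y_n\leq p<q\leq y_{n+1}$ and $h\in H$ with $\{p,q\}\perp\{hy_{n-1},hy_n\}$. Both $\{p,y_n\}$ and $\{p,hy_n\}$ are small, so $h=1$ by (\ref{EqFar}). Then $q\leq y\wedge\Phi(y_{n-1})=y_n\leq p$, which is a contradiction. It follows that
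$$j(z,y)\preceq\Delta^k\iff l\leq k\iff y\leq\Phi^k(z).$$

Next, $j(z,x)\wedge j(z,y)=1$. Indeed, a common atom would divide the first terms $j(z,x\wedge\Phi(z))$ and $j(z,y\wedge\Phi(z))$ of the two normal sequences. By (\ref{EqFar}), it would give a segment contained in both $[z,x]$ and $[z,y]$, whose intersection is $\{z\}$.

Now $j(x,y)\preceq\Delta^k$ means that $j(z,y)\preceq j(z,x)\Delta^k$. Since $j(z,y)\preceq j(z,y)\Delta^k$ always holds, this is equivalent to $j(z,y)\preceq(j(z,x)\wedge j(z,y))\Delta^k=\Delta^k$. By the claim, it is equivalent to $y\leq\Phi^k(z)=\Phi^k(x)\wedge\Phi^k(y)$, that is, to $y\leq\Phi^k(x)$.
\end{proof}

Fix $o\in L$. By Lemma \ref{LemmaCocycle}, the formula $\iota_i(h):=j_i(o,ho)$ defines a homomorphism $\iota_i:H\longrightarrow P_i$, and
\begin{equation}\label{EqConj}
\iota_0(h)=c_o\,\iota_1(h)\,c_o^{-1}.
\end{equation}

\begin{proposition}\label{PropNoAtom}
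The homomorphism $\iota_0$ is injective, and its image contains no conjugate of an atom of $M$.
\end{proposition}

\begin{proof}
If $\iota_0(h)=1$, Proposition \ref{PropOrder} with $k=0$ gives $ho\leq o$ and $o\leq ho$. Hence $h=1$.

Suppose that $\iota_0(h)=gag^{-1}$, where $a$ is an atom. We have $a^k\preceq\Delta^k$ and $a^{-k}\preceq1$ for $k\geq0$. So there exists $C\geq0$ such that $\iota_0(h^k)\preceq\Delta^{k+C}$ and $\iota_0(h^{-k})\preceq\Delta^C$ for all $k\geq0$. By Proposition \ref{PropOrder},
$$h^ko\leq\Phi^{k+C}(o)\quad\text{and}\quad h^{-k}o\leq\Phi^C(o).$$
Hence the set $\{\Phi^{-k}(h^{k-l}o)\mid k,l\geq0\}$ is bounded above by $\Phi^{2C}(o)$. It contains $o$ and intervals are finite, so it has a join $x$. This set is mapped into itself by $\Phi^{-1}h$ and by $h^{-1}$. Therefore $\Phi^{-1}(hx)\leq x$ and $h^{-1}x\leq x$, that is, $x\leq hx\leq\Phi(x)$. By (\ref{EqFar}) we get $h=1$, which is absurd.
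\end{proof}

\subsection{The classification}

Say that $w\in M$ is \emph{reduced} if it has no nontrivial left divisor in $M_0$. Every element of $M$ can be written as $pw$ with $p\in M_0$ and $w$ reduced. This decomposition is unique. Indeed, if $pw=p'w'$, then $p\vee p'$ lies in $M_0$ and divides $pw$, so it is equal to both $p$ and $p'$.

\begin{lemma}\label{LemmaReduced}
Let $q\in M_1$. There exist $x\geq o$ and a reduced element $w$ such that $c_oq=j_0(o,x)\,w$ and such that $c_x$ is the only element of $\{c_y\mid y\in L\}$ that left-divides $w$.
\end{lemma}

\begin{proof}
Since the decompositions of $q$ have bounded length, we can write $q=j_1(o,x)q'$ with $x\geq o$ and $q'\in M_1$, in such a way that
\begin{equation}\label{EqMaximal}
j_1(x,y)\not\preceq q'\quad\text{whenever } x<y\leq\Phi(x).
\end{equation}
Set $w:=c_xq'$. By Lemma \ref{LemmaCocycle}, we have $c_oq=j_0(o,x)w$.

Write $w\wedge\Delta=c_xs$ with $s$ simple. Then $s\preceq q'$, so $s\in B_1$ by Proposition \ref{PropGodelle}. Since $s\perp c_x$ and $c_x\notin E_1$, the element $s$ is not new, so $s\in E_1$. Choose a representative of $s$ that is orthogonal to $\{(x,0),(x,1)\}$. Its points have level $1$ and are comparable with $(x,0)$, so they are of the form $(y,1)$ with $y\geq x$. By (\ref{EqMaximal}), $(x,1)$ is not one of them. Hence the segments of $c_xs$ are the two-point interval $[(x,0),(x,1)]$ and some segments of level $1$.

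Every simple left divisor of $w$ divides $c_xs$. By Lemma \ref{LemmaChains}, such a divisor lies in $E_1$ or is a multiple of $c_x$. So it cannot be a nontrivial element of $B_0$, nor an element $c_y\neq c_x$.
\end{proof}

\begin{proposition}\label{PropIntersection}
We have $P_0\cap c_oP_1c_o^{-1}=\iota_0(H)$.
\end{proposition}

\begin{proof}
One inclusion is given by (\ref{EqConj}). Conversely, suppose that $gc_o=c_og'$ with $g\in P_0$ and $g'\in P_1$. Set
$$p_1:=1\vee g,\qquad p_2:=g^{-1}p_1,\qquad q_1:=1\vee g',\qquad q_2:=g'^{-1}q_1.$$
By Proposition \ref{PropGodelle}, we have $p_1,p_2\in M_0$ and $q_1,q_2\in M_1$. Since $c_o\in M$, we have $p_1\preceq c_o\vee gc_o=c_oq_1$. Hence the element
$$p_1^{-1}c_oq_1=p_2^{-1}c_oq_2$$
lies in $M$. Write it as $pw$ with $p\in M_0$ and $w$ reduced. Then $c_oq_n=(p_np)w$ for $n=1,2$.

We compare this with Lemma \ref{LemmaReduced}. By uniqueness of the decomposition, there exist $x_1,x_2\in L$ such that $p_np=j_0(o,x_n)$ and $c_{x_1}=c_{x_2}$. Thus $x_1=hx_2$ for some $h\in H$, and
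$$g=(p_1p)(p_2p)^{-1}=j_0(o,hx_2)\,j_0(x_2,o)=j_0(o,hx_2)\,j_0(hx_2,ho)=\iota_0(h).$$
\end{proof}

\begin{theorem}\label{TheoremRealization}
Let $H$ be a nontrivial weak Garside group. There exists a square-free LCM-Garside structure with two parabolic subgroups $P$ and $Q$ such that
\begin{enumerate}
\item $P\cap Q$ is isomorphic to $H$,
\item $P\cap Q$ contains no nontrivial parabolic subgroup,
\item no nontrivial element of $P\cap Q$ has a parabolic closure.
\end{enumerate}
This structure is not support-preserving.
\end{theorem}

\begin{proof}
Take $P=P_0$ and $Q=c_oP_1c_o^{-1}$. Every nontrivial parabolic subgroup contains a conjugate of an atom, so 1 and 2 follow from Propositions \ref{PropNoAtom} and \ref{PropIntersection}. A parabolic closure of an element of $P\cap Q$ would be contained in $P\cap Q$, which gives 3. The last statement follows from Theorem \ref{TheoremGMM}.
\end{proof}

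The trivial group is itself a parabolic subgroup. Together with Theorem \ref{TheoremWeak}, this completes the classification.

\begin{theorem}\label{TheoremClassification}
For a group $H$, the following are equivalent.
\begin{enumerate}
\item $H$ is isomorphic to an intersection of finitely many parabolic subgroups of a Garside group.
\item $H$ is isomorphic to the intersection of two parabolic subgroups of a square-free LCM-Garside structure.
\item $H$ is a weak Garside group.
\end{enumerate}
\end{theorem}

\section{Interval Garside structures for orthogonal groups}\label{SectionO3}

The structures of Theorem \ref{TheoremRealization} are large, and we do not claim that they are homogeneous. We now give explicit homogeneous examples. Like the dual braid monoids, they come from an interval in a finite group that is generated by its reflections.

\subsection{The interval}

Let $\mathbb{F}$ be a finite field of characteristic at least $5$. Let $V$ be a vector space of dimension $3$ over $\mathbb{F}$, with a nondegenerate symmetric bilinear form $\langle\ ,\ \rangle$. Denote by $\ell$ the word length on $O(V)$ with respect to the set of all reflections. For a nondegenerate subspace $X$, let $\pi_X$ be the orthogonal projection on $X$ and set $\sigma_X:=1-2\pi_X$. Consider the interval
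$$S:=\{w\in O(V)\mid\ell(w)+\ell(-w^{-1})=\ell(-1)\}.$$
It is a germ, in which $uv$ is defined when $uv\in S$ and $\ell(uv)=\ell(u)+\ell(v)$. Intervals in orthogonal groups are studied in general in \cite{BradyWatt} and \cite{McCammondPaolini}.

\begin{proposition}\label{PropInterval}
The elements of $S$ are the $\sigma_X$, and $\sigma_X\sigma_Y$ is defined in $S$ if and only if $X$ and $Y$ are orthogonal. The germ $S$ is an orthogonal Garside germ. It defines a homogeneous square-free LCM-Garside structure.
\end{proposition}

\begin{proof}
We always have $\ell(w)\geq\operatorname{rank}(1-w)$. An orthogonal basis of $X$ shows that $\ell(\sigma_X)=\dim X$, and $-\sigma_X=\sigma_{X^\perp}$. Hence $\sigma_X\in S$. Conversely, if $w\in S$, then $\operatorname{rank}(1-w)+\operatorname{rank}(1+w)\leq3$. So $V$ is the sum of the orthogonal subspaces $\ker(1-w)$ and $X:=\ker(1+w)$, and $w=\sigma_X$.

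If $\sigma_X\sigma_Y=\sigma_Z$ and $\dim X+\dim Y=\dim Z$, then $Z\subseteq X+Y$, so $Z=X\oplus Y$. It follows that $\sigma_Y=\sigma_X\sigma_Z=\sigma_{Z\cap X^\perp}$, and $Y$ is orthogonal to $X$. The converse is clear.

Thus $S$ is an orthogonal germ, and $(S,\preceq)$ is the set of nondegenerate subspaces ordered by inclusion. It is a lattice because two distinct lines lie in only one plane. The dimension defines a homomorphism $G(S)\longrightarrow\mathbb{Z}$ that sends the atoms to $1$. We conclude by Proposition \ref{PropLCM}.
\end{proof}

For a non-isotropic vector $v$, denote by $\mathbf{v}$ the atom of $M(S)$ that corresponds to the line $\mathbb{F}v$. Write $G_X$ for the standard parabolic subgroup $G_{\sigma_X}$. The defining relations show that there is a homomorphism
$$\rho:G(S)\longrightarrow GL(V\otimes\mathbb{F}[t,t^{-1}]),\qquad\sigma_X\longmapsto1+(t-1)\pi_X.$$
It is a finite field version of the paraunitary matrices considered by Dietzel \cite{Dietzel}. Over $\mathbb{F}(t)$, the space of vectors fixed by $\rho(G_X)$ is spanned by $X^\perp$.

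\subsection{An element without parabolic closure}

Rescaling the form changes neither $O(V)$ nor $S$. Over a finite field, any two nondegenerate forms of dimension $3$ are isometric after rescaling. We may therefore assume that $V$ has a basis $c_0,c_1,c_2$ with
$$\langle c_i,c_i\rangle=\langle c_{i-1},c_i\rangle=n_i\qquad(i\in\mathbb{Z}/3\mathbb{Z}),$$
where the $n_i$ are given in the table below. Set
$$a_i:=c_{i-1}-c_i,\qquad b_i:=n_ic_{i-1}-n_{i-1}c_i.$$
The vectors $a_i$ span the plane $A$ of equation $\sum x_i=0$, and the vectors $b_i$ span the plane $B$ of equation $\sum n_ix_i=0$. The last three columns of the table are Gram determinants.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Characteristic & $(n_0,n_1,n_2)$ & $c_0,c_1,c_2$ & $a_1,a_2$ & $b_1,b_2$\\
\hline
different from $7$ & $(1,4,2)$ & $-16$ & $-7$ & $-448$\\
\hline
$7$ & $(1,2,3)$ & $-5$ & $-3$ & $-52$\\
\hline
\end{tabular}
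\end{center}

Hence the form is indeed nondegenerate on $V$, $A$ and $B$. The $n_i$ are nonzero and pairwise distinct, so $A\neq B$.

\begin{lemma}\label{LemmaStrip}
In $M(S)$, we have $\mathbf{a}_1\mathbf{a}_2\mathbf{a}_3\,\mathbf{c}_0=\mathbf{c}_0\,\mathbf{b}_1\mathbf{b}_2\mathbf{b}_3$.
\end{lemma}

\begin{proof}
We have $\langle a_i,a_i\rangle=n_{i-1}-n_i\neq0$ and $\langle b_i,b_i\rangle=n_in_{i-1}(n_{i-1}-n_i)\neq0$. Moreover, $\langle a_i,c_i\rangle=\langle b_i,c_{i-1}\rangle=0$. So $(a_i,c_i)$ and $(c_{i-1},b_i)$ are two orthogonal bases of the same nondegenerate plane, and $\mathbf{a}_i\mathbf{c}_i=\mathbf{c}_{i-1}\mathbf{b}_i$. We apply this relation for $i=3,2,1$.
\end{proof}

\begin{theorem}\label{TheoremO3}
In the interval Garside group $G(S)$, the intersection $G_A\cap\mathbf{c}_0G_B\mathbf{c}_0^{-1}$ is not parabolic, and its element $x:=\mathbf{a}_1\mathbf{a}_2\mathbf{a}_3$ has no parabolic closure. In particular, a homogeneous square-free LCM-Garside structure need not be support-preserving.
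\end{theorem}

\begin{proof}
By Lemma \ref{LemmaStrip}, $x$ lies in the intersection. In view of Theorem \ref{TheoremGMM}, it is enough to show that no parabolic subgroup $R$ of $G(S)$ contains $x$ and is contained in the intersection. Suppose that $R$ exists.

Define $z,z'\in V$ by $\langle z,c_i\rangle=1$ and $\langle z',c_i\rangle=n_i$. They span $A^\perp$ and $B^\perp$, respectively. Then $\rho(R)$ fixes $z$ and
$$\rho(\mathbf{c}_0)z'=z'+(t-1)c_0.$$
These two vectors are independent over $\mathbb{F}(t)$, since they are independent at $t=1$. Hence $R$ is conjugate to some $G_X$ with $\dim X\leq1$. By homogeneity, $x$ is then conjugate to $\mathbf{v}^3$ for some atom $\mathbf{v}$.

We have $\rho(\mathbf{v}^3)=1+(t^3-1)\pi_{\mathbb{F}v}$. So the entries of $\rho(x)-1$ are divisible by $t^3-1$. They are polynomials of degree at most $3$. Writing $\pi_i:=\pi_{\mathbb{F}a_i}$, we get an endomorphism $T$ of $V$ such that
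$$(1+(t-1)\pi_1)(1+(t-1)\pi_2)(1+(t-1)\pi_3)=1+(t^3-1)T.$$
The coefficient of $t^3$ gives $T=\pi_1\pi_2\pi_3$. The derivative at $t=1$ gives $3T=\pi_1+\pi_2+\pi_3$. Thus $T$ is self-adjoint and has trace $1$. But then $T=\pi_1\pi_2\pi_3=\pi_3\pi_2\pi_1$, so the image of $T$ lies in $\mathbb{F}a_1\cap\mathbb{F}a_3=\{0\}$. This is a contradiction.
\end{proof}

\begin{remark}
The three numbers $\langle a_i,a_i\rangle=n_{i-1}-n_i$ add up to zero. Hence the configuration of Lemma \ref{LemmaStrip} cannot occur in a Euclidean space.
\end{remark}

\end{document}
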